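\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\No}{\mathrm{No}}
\newcommand{\eq}{\mathrm{eq}}

\newenvironment{proof}{\noindent{\bf Proof}: }{\hfill $\Box$\medskip}

\begin{document}
\title{Categoricity over a saturated reduct}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\MM$ be a saturated model of a countable theory $T$ and let $\DD$ be a relation on $\MM$. D.~Zambella asked when $e(\DD)=o(\DD)$, that is, when $(\MM,\DD)\equiv(\MM,\DD')$ implies $(\MM,\DD)\cong(\MM,\DD')$. We give a criterion for all stable $T$ and all $\DD$, and we determine how the answer can depend on the cardinality of $\MM$. If $T$ is $\omega$-stable and has enough strongly minimal sets, Morley's categoricity theorem holds over $T$. Over $\omega$-stable theories in general, the categoricity spectra are exactly the complements of the spectra of sentences of $L_{\omega_1\omega}$, and all of them occur over one theory of finite Morley rank. Over stable theories the same is true, on countably closed cardinals, with $L_{\omega_1\omega_1}$. Over an $\aleph_0$-categorical supersimple theory even the upward half of Morley's theorem can fail.
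\end{abstract}

\section{Expansions of the monster model}

Throughout, $T$ is a complete theory with infinite models in a countable language $L$, and $T'\supseteq T$ is a complete theory in a countable language $L'\supseteq L$. The \emph{reduct} of a model of $T'$ is its reduct to $L$. In the examples we use finitely many sorts, which can be merged into one. For us a monster model is a saturated model of strongly inaccessible cardinality.

Let $\MM$ be a saturated model of $T$ and let $\DD$ be a relation on $\MM$. As in~\cite{Z}, put
$$e(\DD)=\{\DD'\mid(\MM,\DD')\equiv(\MM,\DD)\},\qquad o(\DD)=\{\DD'\mid(\MM,\DD')\cong(\MM,\DD)\}.$$
D.~Zambella asked what the equality $e(\DD)=o(\DD)$ means. E.~Casanovas and L.~J.~Corredor show in~\cite{CC} that it amounts to definability when $\DD$ is invariant over a small set. They also decide it for several $H$-structures and lovely pairs of $SU$-rank one theories and of o-minimal theories. Here we put no restriction on $\DD$.

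If $T$ is the theory of an infinite set, the equality says that $\Th(\MM,\DD)$ is categorical in $|\MM|$. So the question asks for relative versions of the theorems of M.~Morley~\cite{Mo1} and of J.~T.~Baldwin and A.~H.~Lachlan~\cite{BL}. We want a structural criterion, and we want to know in which cardinalities the equality can hold. The following definition makes sense even in cardinalities where there are no saturated models.

\begin{defi}\rm
The \emph{spectrum} $\Sp(T'/T)$ is the class of all uncountable cardinals $\kappa$ such that every model of $T'$ with $\kappa$-saturated reduct is $\kappa$-saturated.
\end{defi}

\begin{remark}\label{r1}
Let $T'=\Th(\MM,\DD)$, where $\MM$ is saturated of uncountable cardinality $\kappa$. Assume that $\kappa^{<\kappa}=\kappa$ or that $T$ is $\omega$-stable. Then $e(\DD)=o(\DD)$ if and only if $\kappa\in\Sp(T'/T)$.
\end{remark}
\begin{proof}
Assume $\kappa^{<\kappa}=\kappa$. Then $T'$ has a saturated model of cardinality $\kappa$, so the equality holds if and only if all expansions of $\MM$ to models of $T'$ are saturated (Remark 1.4 in~\cite{CC}). It remains to note that if a model of $T'$ has $\kappa$-saturated reduct, then any subset of cardinality $<\kappa$ lies in an elementary submodel of cardinality $\kappa$ with saturated reduct. The $\omega$-stable case is part of Proposition~\ref{w2}.
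\end{proof}

\begin{defi}\rm
Assume $T'$ is stable. We consider global types, that is, complete types over a very saturated model $\mathfrak C$ of $T'$, and we allow imaginary variables. A global $L$-type $q$ \emph{controls} a global $L'$-type $p$ if every completion of $q$ to a global $L'$-type is non-orthogonal to $p$. We say that $T$ \emph{controls} $T'$ if every non-algebraic global $L'$-type is controlled by some global $L$-type.
\end{defi}

An uncountable cardinal $\kappa$ is \emph{countably closed} if $\theta^{\aleph_0}<\kappa$ for all $\theta<\kappa$. Examples are the uncountable strong limit cardinals and the cardinals $(2^\mu)^+$ with $\mu$ infinite. Our criterion is the following.

\begin{theorem}\label{A}
\begin{enumerate}
\item Let $T$ be stable and let $\kappa$ be countably closed. The following are equivalent:
\begin{enumerate}
\item Every $\aleph_1$-saturated model of $T'$ with $\kappa$-saturated reduct is $\kappa$-saturated.
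\item $T'$ is stable and $T$ controls $T'$.
\end{enumerate}
Hence $\kappa\in\Sp(T'/T)$ if and only if (b) holds and every model of $T'$ with $\kappa$-saturated reduct is $\aleph_1$-saturated.
\item Let $T$ be $\omega$-stable and let $\kappa$ be uncountable. Then $\kappa\in\Sp(T'/T)$ if and only if $T'$ is $\omega$-stable, $T$ controls $T'$, and every model of $T'$ with $\kappa$-saturated reduct is $\aleph_0$-saturated.
\end{enumerate}
\end{theorem}

Condition (b) does not mention $\kappa$. The main result says exactly how much the remaining condition can depend on $\kappa$. For a sentence $\psi$ of an infinitary logic, let $\No(\psi)$ be the class of all uncountable $\kappa$ such that $\psi$ has no model of cardinality $\geq\kappa$. We say that $T$ \emph{has enough strongly minimal sets} if it is $\omega$-stable and every non-algebraic global type is non-orthogonal to a strongly minimal set of $T^\eq$. This includes uncountably categorical theories, $\aleph_0$-categorical $\omega$-stable theories~\cite{CHL} and groups of finite Morley rank~\cite{Po}.

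\begin{theorem}\label{B}
\begin{enumerate}
\item Assume $T$ has enough strongly minimal sets. If $T'$ is $\omega$-stable and $T$ controls $T'$, then $\Sp(T'/T)$ contains all uncountable cardinals. Otherwise it is empty.
\item If $T$ is $\omega$-stable, then $\Sp(T'/T)=\No(\psi)$ for some $\psi\in L_{\omega_1\omega}$. Conversely, there is one theory $T$ of finite Morley rank over which every $\psi\in L_{\omega_1\omega}$ occurs in this way.
\item If $T$ is stable, then $\Sp(T'/T)$ agrees with $\No(\psi)$ on countably closed cardinals, for some $\psi\in L_{\omega_1\omega_1}$. Conversely, there is one stable theory $T$ over which every $\psi\in L_{\omega_1\omega_1}$ occurs in this way.
\item There are $\aleph_0$-categorical supersimple theories $T\subseteq T'$ such that $\Sp(T'/T)$ contains all uncountable strong limit cardinals and no successor cardinal.
\end{enumerate}
In all the examples $T'$ is obtained from $T$ by adding one relation.
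\end{theorem}

Over the theory of an infinite set, item \emph{1} gives Morley's theorem. By item \emph{2}, categoricity over an $\omega$-stable theory transfers upward from any uncountable cardinal and downward to $\beth_{\omega_1}$. This bound is optimal already in finite Morley rank, since for every $\alpha<\omega_1$ some sentence of $L_{\omega_1\omega}$ has a model of cardinality $\beth_\alpha$ and no larger one~\cite{Mo2}. For monster models we obtain the following.

\begin{cor}\label{C}
\begin{enumerate}
\item If $T$ is superstable, the truth of $e(\DD)=o(\DD)$ in a monster model depends only on $\Th(\MM,\DD)$.
\item If $T$ is stable, the equality passes from a monster model to all larger ones. There are a stable $T$ and a theory $\Th(\MM,\DD)$ for which it holds in a monster model if and only if $|\MM|\to(\omega)^{<\omega}_2$.
\item There are $T$ of finite Morley rank, a relation $\DD$ and an element $z$ such that $e(\DD)\neq o(\DD)$, while the equality holds after naming $z$.
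\end{enumerate}
\end{cor}

So if there is an $\omega$-Erd\H os cardinal, the answer to Zambella's question depends on the choice of the monster model. Item \emph{3} confirms the conjecture made after Remark 1.5 in~\cite{CC}. We do not obtain a criterion for unstable $T$.

Two lines of earlier work are close to this one. Transfer of saturation through an expansion is studied in Section VI.5 of~\cite{Sh}, in~\cite{BGS} and in the work on the interpretability order (see~\cite{MS,U}). There the expansion may be chosen freely, whereas here it is given. We borrow from~\cite{Sh,BGS} the device of naming Morley sequences by functions. Baldwin and S.~Shelah~\cite{BS1,BS2} study the Hanf number for omitting one given type in a model with saturated reduct. They show that it is very large in general and much smaller for superstable reducts. The use of a saturated reduct to simulate stronger quantifiers comes from there. Our problem involves all types at once, so the examples must be arranged to become saturated as soon as one particular type is realized. This is done in Section~\ref{flags}.

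\section{Stable case}

We begin with a version of Shelah's argument on unions of chains of saturated models.

\begin{prop}\label{s1}
Assume $T$ is stable and $T'$ is unstable. For every uncountable $\kappa$ there is an $\aleph_1$-saturated model of $T'$ with $\kappa$-saturated reduct which is not $\aleph_2$-saturated.
\end{prop}
\begin{proof}
Take $\varphi(x,y)\in L'$ and tuples $(d_n\mid n<\omega)$ such that $\varphi(d_m,d_n)$ holds iff $m<n$. Let $\mathcal U$ be a non-principal ultrafilter on $\omega$. Build an elementary chain $(M_i\mid i<\omega_1)$ of $\kappa$-saturated models containing all $d_n$, with $c_i\in M_{i+1}$ realizing $\lim_{\mathcal U}\tp(d_n/M_i)$. The union $N$ is $\aleph_1$-saturated. In a countable stable theory, the union of an elementary $\omega_1$-chain of $\kappa$-saturated models is $\kappa$-saturated (Theorem III.3.11 in~\cite{Sh}). Hence the reduct of $N$ is $\kappa$-saturated.

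Each finite part of
$$\{\varphi(d_n,x)\mid n<\omega\}\cup\{\neg\varphi(c_i,x)\mid i<\omega_1\}$$
is satisfied by $d_m$ for large $m$. But if $b\in M_i$ satisfies $\varphi(d_n,b)$ for all $n$, then $\varphi(c_i,b)$ holds. So $N$ omits this type.
\end{proof}

From now until Proposition~\ref{s6} we assume that $T'$ is stable, and we work in $\mathfrak C^\eq$. Types, forking and models refer to $T'$ unless we say otherwise. Let $\lambda=\aleph_1$. If $T'$ is $\omega$-stable we also allow $\lambda=\aleph_0$.

A global type is \emph{based} on a model $M$ if it does not fork over $M$. It is then definable over a subset of $M$ of cardinality $<\lambda$. The same applies to $L$-types. Non-forking over a model is finite satisfiability, so if $r$ is based on $M$, then so is $r\restriction L$. We use the following standard facts (see Chapters IV and V of~\cite{Sh}, Section 1.4 of~\cite{Pi} and, for the last assertion,~\cite{La}).

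\begin{fact}\label{s2}
Let $M$ be a $\lambda$-saturated model.
\begin{enumerate}
\item Every set $B\supseteq M$ is contained in a $\lambda$-saturated model $N$ such that any tuple independent from $B$ over $M$ is independent from $N$ over $M$.
\item Two types over $M$ are orthogonal if and only if any two realizations of them are independent over $M$. In an $\omega$-stable theory this holds over every model.
\end{enumerate}
\end{fact}

Let $p$ be a global type based on a $\lambda$-saturated model $M$. We say that $B\supseteq M$ \emph{avoids} $p|M$ if every realization of $p|M$ is independent from $B$ over $M$. This property is preserved by unions of chains. By Fact~\ref{s2}, a set avoiding $p|M$ is contained in a $\lambda$-saturated model avoiding $p|M$. If a model $N$ avoids $p|M$ and $\tp(a/N)$ is orthogonal to $p$, then $Na$ avoids $p|M$, by transitivity.

\begin{lemma}\label{s3}
Let $p$ be a global type based on a $\lambda$-saturated model $M$.
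\begin{enumerate}
\item If some global $L$-type controls $p$, then some global $L$-type based on $M$ does.
\item If a global $L$-type $q$ is based on $M$ and does not control $p$, then $q$ has a completion which is orthogonal to $p$ and based on $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \emph{1}, let $p$ be definable over $A\subseteq M$ and let a controlling type be definable over $B$, where $|A|,|B|<\lambda$. Apply an $A$-automorphism of $\mathfrak C$ which sends $B$ into $M$. For \emph{2}, do the same with a set $A$ over which both $p$ and $q$ are definable, and a set $B$ over which some completion of $q$ orthogonal to $p$ is definable.
\end{proof}

In particular, the notion of control does not depend on the choice of $\mathfrak C$.

\begin{prop}\label{s4}
If $T$ does not control $T'$ and $\kappa>2^{<\lambda}$, then there is a $\lambda$-saturated model with $\kappa$-saturated reduct which is not $\kappa$-saturated.
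\end{prop}
\begin{proof}
Let $p$ be non-algebraic and not controlled. It is based on a $\lambda$-saturated model $M$ of cardinality $2^{<\lambda}$. Let $N$ be a $\lambda$-saturated model avoiding $p|M$, and consider an $L$-type over a subset of $N$. Extend it to a global $L$-type based on $N$. By Lemma~\ref{s3}, the given type has a realization $a$ such that $\tp(a/N)$ is orthogonal to $p$. So it is realized in a $\lambda$-saturated extension of $N$ which avoids $p|M$.

Iterating, we obtain a chain $(N_i\mid i<\kappa^+)$ of $\lambda$-saturated models avoiding $p|M$, such that $N_{i+1}$ realizes all $L$-types over $N_i$. The union is $\lambda$-saturated, has $\kappa$-saturated reduct and omits $p|M$.
\end{proof}

\begin{lemma}\label{s5}
Let $N$ be a model and $\mu$ an infinite cardinal. Let $\mathcal M$ be a family of elementary submodels of $N$ of cardinality $\leq\mu$ such that
\begin{enumerate}
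\item every subset of $N$ of cardinality $\leq\mu$ is contained in a member of $\mathcal M$;
\item every non-algebraic type over any $M\in\mathcal M$ has a forking extension to $Ma$ for some $a\in N^\eq$.
\end{enumerate}
Then $N$ is $\mu^+$-saturated.
\end{lemma}
\begin{proof}
Suppose that $N$ omits a type over a set of cardinality $\leq\mu$. No extension of this type to a member of $\mathcal M$ is algebraic. So we can choose increasing models $M_i\in\mathcal M$ and increasing extensions $p_i\in S(M_i)$, for $i<\omega_1$, such that $p_{i+1}$ forks over $M_i$. This is impossible in a countable stable theory.
\end{proof}

\begin{prop}\label{s6}
Assume $T$ controls $T'$. Let $\kappa$ be uncountable, and countably closed if $\lambda=\aleph_1$. Then every $\lambda$-saturated model $N$ with $\kappa$-saturated reduct is $\kappa$-saturated.
\end{prop}
\begin{proof}
It is enough to show that $N$ is $\mu^+$-saturated for every infinite $\mu<\kappa$ with $\mu^{<\lambda}=\mu$. We apply Lemma~\ref{s5} to the family of all $\lambda$-saturated $M\preceq N$ of cardinality $\mu$. Its first condition is clear.

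Let $p$ be a non-algebraic global type based on such an $M$. By Lemma~\ref{s3}, it is controlled by an $L$-type $q$ based on $M$. Let $a\in N^\eq$ realize $q|M$. The global non-forking extension of $\tp(a/M)$ is a completion of $q$, so it is non-orthogonal to $p$. By Fact~\ref{s2}, $p|M$ has a forking extension to $Ma$.
\end{proof}

A countably closed cardinal is larger than $2^{\aleph_0}$. Hence item \emph{1} of Theorem~\ref{A} follows from Propositions~\ref{s1},~\ref{s4} and~\ref{s6}. We can now prove the first half of item \emph{3} of Theorem~\ref{B}.

\begin{prop}\label{s7}
If $T$ is stable, there is some $\psi\in L_{\omega_1\omega_1}$ such that $\Sp(T'/T)$ and $\No(\psi)$ contain the same countably closed cardinals.
\end{prop}
\begin{proof}
If condition (b) of Theorem~\ref{A} fails, take a valid sentence. Assume it holds. Note that $\aleph_1$-saturation in a countable language is expressible in $L_{\omega_1\omega_1}$: one quantifies over a sequence of parameters and over a second sequence which codes a set of formulas. Add a unary predicate $P$, a binary function $F$ and unary functions $g_n$. Let $\psi$ say the following.
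\begin{enumerate}
\item The structure is a model of $T'$ which is $\aleph_1$-saturated in $L$ and is not $\aleph_1$-saturated in $L'$.
\item The map $x\mapsto(g_n(x)\mid n<\omega)$ is an injection of the universe into $P^\omega$.
\item For every countably infinite $L$-indiscernible set $J$ of elements there is some $s$ such that $F(s,\cdot)$ maps $P$ injectively onto an $L$-indiscernible set containing $J$.
\end{enumerate}

Let $\kappa$ be countably closed and let $N\models\psi$ with $|N|\geq\kappa$. Then $|P|\geq\kappa$. We check that the reduct is $\kappa$-saturated. Let $B\subseteq N$ with $|B|<\kappa$, and let $q$ be a non-algebraic $L$-type over $N$ in one variable. By $\aleph_1$-saturation, $q$ is the average type of a countably infinite indiscernible set in $N$. By 3, it is the average type of one of cardinality $\geq\kappa$. All but at most $|B|+\aleph_0$ elements of this set realize $q|B$. Hence $\kappa\notin\Sp(T'/T)$.

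Conversely, let $\kappa\notin\Sp(T'/T)$. By Theorem~\ref{A}, some model $N$ with $\kappa$-saturated reduct omits a type over a countable set $A$. Closing off in $\omega_1$ steps, we find $N_0\preceq N$ of cardinality $\kappa^{\aleph_0}$, containing $A$, whose reduct is $\aleph_1$-saturated and in which every countably infinite $L$-indiscernible set extends to one of cardinality $\kappa$. Then $N_0$ expands to a model of $\psi$ with $|P|=\kappa$.
\end{proof}

\section{Superstable and $\omega$-stable case}

For superstable $T$ we can express saturation without infinite strings of quantifiers. We write $\mathfrak c=2^{\aleph_0}$.

\begin{lemma}\label{w1}
Let $T$ be superstable. Put $\nu=\aleph_0$ if $T$ is $\omega$-stable, and $\nu=\mathfrak c$ otherwise. There is a sentence $\sigma\in L_{\nu^+\omega}$, in a language extending $L$ by new symbols, such that:
\begin{enumerate}
\item Every uncountable model of $T\cup\{\sigma\}$ has saturated reduct.
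\item Let $\kappa\geq\nu$ be uncountable, let $N\models T'$ have $\kappa$-saturated reduct, and let $A\subseteq N$ with $|A|\leq\kappa$. Then some $N_0\preceq N$ of cardinality $\kappa$ contains $A$ and expands to a model of $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume first that $T$ is $\omega$-stable. There are countably many complete $L$-types $r(x,\overline y)$ over $\emptyset$ whose instances $r(x,\overline a)$ are stationary and non-algebraic. Add a function $F_r(\overline y,z)$ for each of them. Let $\sigma$ say that whenever $\overline a$ realizes $r\restriction\overline y$ and $z_1,\ldots,z_n$ are distinct, the elements $F_r(\overline a,z_i)$ are independent realizations of $r(x,\overline a)$. By stationarity, this prescribes one complete type for each $r$ and $n$. So $\sigma\in L_{\omega_1\omega}$.

For \emph{1}, let $B$ be a subset of a model $N$ with $|B|<|N|$. Any non-algebraic $L$-type $q\in S_1(N)$ is the non-forking extension of some $r(x,\overline a)$ with $\overline a\in N$. At most $|B|+\aleph_0$ of the elements $F_r(\overline a,z)$ fork with $B$ over $\overline a$, and the others realize $q|B$. For \emph{2}, close $A$ in $\omega$ steps under witnesses for $L'$-formulas and under adding a Morley sequence of length $\kappa$ in each $r(x,\overline a)$.

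In the superstable case, add also functions which enumerate, for each finite $\overline a$, a countable elementary $L$-submodel containing $\overline a$. Use these enumerations in place of $\overline a$. Now $\overline y$ is a countable tuple, there are at most $\mathfrak c$ types $r$, and the proof is unchanged.
\end{proof}

We recall two results on infinitary logic (see~\cite{Mo2,Ch,Ke}). If a sentence of $L_{\omega_1\omega}$ has arbitrarily large models, then in every infinite cardinality it has a model realizing only countably many first-order types over each countable set. If a sentence of $L_{\mathfrak c^+\omega}$ has a model of cardinality $\geq\beth_{(2^{\mathfrak c})^+}$, then it has arbitrarily large models. The first of these is used below as in Morley's proof of $\omega$-stability.

\begin{prop}\label{w2}
Let $T$ be $\omega$-stable and let $\kappa$ be uncountable. Let $\mathcal K$ be the class of models of $T'$ of cardinality $\kappa$ with saturated reduct. The following are equivalent:
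\begin{enumerate}
\item $\kappa\in\Sp(T'/T)$.
\item All members of $\mathcal K$ are isomorphic.
\item $T'$ is $\omega$-stable, $T$ controls $T'$, and all members of $\mathcal K$ are $\aleph_0$-saturated.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{w1}, item \emph{1} holds if and only if all members of $\mathcal K$ are saturated. So \emph{1} implies \emph{2}, and \emph{3} implies \emph{1} by Proposition~\ref{s6} with $\lambda=\aleph_0$.

\emph{2} $\Rightarrow$ \emph{3}. By Lemma~\ref{w1}, $T'\cup\{\sigma\}$ has arbitrarily large models. Hence some member of $\mathcal K$ realizes only countably many types over each countable set. If $T'$ were not $\omega$-stable, the same lemma would give a member realizing $\aleph_1$ types over a countable set. So $T'$ is $\omega$-stable and has a saturated model of cardinality $\kappa$. It follows that all members of $\mathcal K$ are saturated, and therefore \emph{1} holds. Finally, $T$ controls $T'$ by Proposition~\ref{s4} with $\lambda=\aleph_0$.
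\end{proof}

This proves item \emph{2} of Theorem~\ref{A}. The next corollary gives the first half of item \emph{2} of Theorem~\ref{B}, and item \emph{1} of Corollary~\ref{C}.

\begin{cor}\label{w3}
\begin{enumerate}
\item If $T$ is $\omega$-stable, then $\Sp(T'/T)=\No(\psi)$ for some $\psi\in L_{\omega_1\omega}$.
\item If $T$ is superstable and $\Sp(T'/T)$ contains a countably closed cardinal, then it contains all countably closed cardinals $\geq\beth_{(2^{\mathfrak c})^+}$.
\end{enumerate}
\end{cor}
\begin{proof}
\emph{1}. If the spectrum is empty, take a valid sentence. Otherwise $T'$ is $\omega$-stable and controlled by $T$. Since $T'$ has countably many types over $\emptyset$, a sentence of $L_{\omega_1\omega}$ says that a model of $T'$ is not $\aleph_0$-saturated. Let $\psi$ be its conjunction with $T'$ and $\sigma$. Now apply Lemma~\ref{w1} and Proposition~\ref{w2}.

\emph{2}. Let $\kappa\in\Sp(T'/T)$ and $\mu\notin\Sp(T'/T)$ be countably closed, with $\mu\geq\beth_{(2^{\mathfrak c})^+}$. By Theorem~\ref{A}, some model with $\mu$-saturated reduct omits a type over a countable set. Name this set by constants. By Lemma~\ref{w1}, the conjunction of $T'$, $\sigma$ and the sentence omitting the type has a model of cardinality $\mu$. Hence it has a model of cardinality $\geq\kappa$, which contradicts $\kappa\in\Sp(T'/T)$.
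\end{proof}

\section{Strongly minimal sets}

In this section we prove item \emph{1} of Theorem~\ref{B}. In view of Proposition~\ref{w2}, we assume that $T$ has enough strongly minimal sets, that $T'$ is $\omega$-stable and that $T$ controls $T'$. We take $\lambda=\aleph_0$. The problem is that Lemma~\ref{s3} only finds controlling types over $\aleph_0$-saturated models. We will show that here control can be witnessed by a single formula in the parameters, and so descends to every model.

\begin{lemma}\label{m1}
Every non-algebraic global type $p$ is controlled by the generic type of a strongly minimal set of $T^\eq$.
\end{lemma}
\begin{proof}
Let $q$ be an $L$-type of least Morley rank which controls $p$. It is non-algebraic, so it is non-orthogonal in $T$ to the generic type $s$ of a strongly minimal set. Suppose that $s$ does not control $p$. Let $M$ be an $\aleph_0$-saturated model on which $p,q,s$ are based. By Lemma~\ref{s3}, there is some $b\models s|M$ such that $\tp(b/M)$ is orthogonal to $p$. Hence there is an $\aleph_0$-saturated model $N\supseteq Mb$ which avoids $p|M$.

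By Fact~\ref{s2} applied in $T$, the $L$-type $q|M$ has a forking extension to $Mb$. Extend it to a global $L$-type $q_1$ based on $N$. Since $q_1$ has smaller Morley rank than $q$, it does not control $p$. By Lemma~\ref{s3}, there is some $a\models q_1|N$ such that $\tp(a/N)$ is orthogonal to $p$. Then $Na$ avoids $p|M$, and so $\tp(a/M)$ is orthogonal to $p$ by Fact~\ref{s2}. But the global non-forking extension of $\tp(a/M)$ is a completion of $q$, a contradiction.
\end{proof}

We need three standard facts (see~\cite{La} and Chapter 7 of~\cite{Pi}). In an $\omega$-stable theory every non-algebraic type over a model $M$ is non-orthogonal to a regular type over $M$. Two types which are non-orthogonal to the same regular type are non-orthogonal to each other. The third fact is E.~Hrushovski's lemma on internality (Lemma 7.4.6 in~\cite{Pi}): if $\tp(a/M)$ is non-orthogonal to a definable set $X$, then there is some $e\in\dcl^\eq(Ma)\smallsetminus M^\eq$ whose type over $M$ is internal to the family of $M$-conjugates of $X$. By compactness, $e$ then lies in an $M$-definable set which is contained in the definable closure of finitely many parameters and finitely many of these conjugates.

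If $N_0\preceq N_1$ and $V$ is definable over $N_0$, we say that $V$ \emph{grows} from $N_0$ to $N_1$ if $V(N_0)\neq V(N_1)$.

\begin{prop}\label{m2}
Let $M\preceq N$ be models of $T'$. Assume that every infinite set definable over $M$ in $T^\eq$ grows from $M$ to $N$. Then every non-algebraic type over $M$ has a forking extension to $Mb$ for some $b\in N^\eq$.
\end{prop}
\begin{proof}
By Fact~\ref{s2} and the facts just recalled, it is enough to consider a regular global type $p$ based on $M$, and to find $b\in N^\eq$ with $\tp(b/M)$ non-orthogonal to $p$. Call a definable set a \emph{$p$-set} if it is infinite and all non-algebraic global types in it are non-orthogonal to $p$. This property is preserved by $M$-automorphisms.

\emph{Claim}. If $M\preceq N_0\preceq N_1$ and $V,Y$ are $p$-sets definable over $N_0$, then $V$ grows from $N_0$ to $N_1$ if and only if $Y$ does.

Let $b\in Y(N_1)\smallsetminus Y(N_0)$ and let $r\in S(N_0)$ be a non-algebraic type in $V$. Both $r$ and $\tp(b/N_0)$ are non-orthogonal to $p$, hence to each other. By Fact~\ref{s2}, $r$ has a forking extension to $N_1$. By stability, every $N_1$-definable subset of $V$ is definable over $N_0\cup V(N_1)$. So if $V$ did not grow, $r$ would have only one extension to $N_1$. The claim follows by symmetry.

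By Lemma~\ref{m1}, there is a $p$-set $Y_c$ which belongs to a family $(Y_z)$ definable in $T^\eq$. It contains a set $X$ which is strongly minimal in $T'$. All $M$-conjugates of $X$ are non-orthogonal to $p$. By the lemma on internality, some infinite $M$-definable set $V$ is internal to finitely many of them. Every non-algebraic global type in $V$ is non-orthogonal to the generic type of one of these conjugates, which is regular, and therefore it is non-orthogonal to $p$. Thus $V$ is a $p$-set.

By the claim, $V$ and $Y_{c'}$ grow in the same pairs $N_0\preceq N_1$ whenever $c'\equiv_Mc$ and $Mc'\subseteq N_0$. By compactness in the theory of elementary pairs, the same is true for all $c'$ satisfying some formula $\theta(z)\in\tp(c/M)$. Choose such a $c'$ in $M$. Since $V$ grows from $M$ to some elementary extension, so does $Y_{c'}$. Hence $Y_{c'}$ is infinite, and by assumption it grows from $M$ to $N$. Then $V$ grows from $M$ to $N$, and any $b\in V(N)\smallsetminus V(M)$ is as required.
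\end{proof}

Now let $\kappa$ be uncountable and let $N$ have $\kappa$-saturated reduct. For each infinite $\mu<\kappa$, Proposition~\ref{m2} shows that Lemma~\ref{s5} applies to the family of all $M\preceq N$ of cardinality $\mu$. So $N$ is $\kappa$-saturated, and item \emph{1} of Theorem~\ref{B} is proved.

\section{Coding infinitary sentences}\label{flags}

A \emph{flag} is a set with pairwise disjoint infinite subsets $P_n$, $n<\omega$. The \emph{depth} $d(x)$ of a point is $n$ if $x\in P_n$, and it is $\infty$ if there is no such $n$. The theory of a flag has Morley rank two. The type of a new point of infinite depth is orthogonal to all strongly minimal sets, and we will see that this is enough to make Morley's theorem fail.

\begin{defi}\rm
The theory $T_0$ has three sorts, maps $Y\to W\to A$, disjoint predicates $P_n$ on $W$ and disjoint predicates $Q_n$ on $Y$. Its axioms say:
\begin{enumerate}
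\item $A$ is infinite and every fibre $W_a$ is a flag.
\item The set $Q_n\cap Y_w$ is infinite if $n<d(w)$ and empty otherwise.
\item If $d(w)$ is finite, then infinitely many points of $Y_w$ lie in no $Q_n$.
\end{enumerate}
\end{defi}

A back-and-forth argument shows that $T_0$ is complete, and describes its saturated models. For uncountable $\kappa$, a model is $\kappa$-saturated if and only if each of the following sets has at least $\kappa$ elements: the sort $A$; the points of any given depth $\leq\infty$ in any $W_a$; the sets $Q_n\cap Y_w$ with $n<d(w)$; and the sets $Y_w\smallsetminus\bigcup_nQ_n$. A model of $T_0$ can be defined on the first three Cartesian powers of a flag, so $T_0$ has finite Morley rank. We write $S\sqcup T_0$ for the theory of the disjoint union of a model of $S$ and a model of $T_0$.

\begin{theorem}\label{f1}
Let $S$ be a complete theory with infinite models in a countable relational language of arity at most two. Let $\psi$ be a sentence of $L_{\omega_1\omega}$ in a larger language, and put $T=S\sqcup T_0$. There is an expansion $T'$ of $T$ by one relation such that, for every uncountable $\kappa$,
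$$\kappa\in\Sp(T'/T)\iff\mbox{no $\kappa$-saturated model of $S$ expands to a model of $\psi$.}$$
\end{theorem}

The idea is to store a model of $\psi$ in a form which is invisible to first-order formulas: it is given by the set of those flags, in a definable family, which have a point of infinite depth. If the stored data violate $\psi$, the reduct will force all flags to be saturated.

We first put $\psi$ in a normal form. A \emph{record} in a model $I$ of $S$ is a tuple $(a,b,k,c,n)$ with $a,b,c\in I$ and $k,n<\omega$. A \emph{pattern} consists of a formula $\chi$ of $S$ in fifteen variables and two tuples $\overline k,\overline n\in\omega^5$. Five records $(a_i,b_i,k_i,c_i,n_i)$, not necessarily distinct, \emph{match} the pattern if $I\models\chi(\overline a,\overline b,\overline c)$ and their numerical entries are $\overline k$ and $\overline n$. A \emph{solution} on $I$ of a sequence of patterns $(\Pi_j\mid j<\omega)$ is a family of functions $h_k:I^2\to I\times\omega$, $k<\omega$, such that no five records of the form $(a,b,k,h_k(a,b))$ match any $\Pi_j$.

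\begin{lemma}\label{f2}
There is a sequence of patterns which has a solution on a model $I$ of $S$ if and only if $I$ expands to a model of $\psi$.
\end{lemma}
\begin{proof}
The $h_k$ supply countably many functions of one or two arguments, with values in $I$ or in $\omega$. Consider a universal condition, built from the relations of $S$ and from equations, in which these functions occur at most five times and every variable occurs as an argument. It amounts to forbidding countably many patterns: each occurrence is a record, and $\chi$ includes the equations which link arguments and values. So it is enough to express $\psi$ by countably many such conditions.

Coding tuples by a pairing function, we may assume that the new symbols in $\psi$ are one binary function and some unary predicates. We also assume that $\psi$ is built from unnested atomic formulas in variables $v_i$ by means of $\neg$, $\bigvee$ and $\exists$. We use the binary function, the characteristic functions of the predicates, and functions $\pi_i(s)$ and $u_i(s,b)$ with values in $I$. For each subformula $\varphi$ we also use $w_\varphi(s)\in I$ and $t_\varphi(s),k_\varphi(s)\in\omega$. Write $\varphi[s]$ for $t_\varphi(s)=1$. The conditions are:
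\begin{enumerate}
\item $\pi_i(u_i(s,b))=b$, and $\pi_j(u_i(s,b))=\pi_j(s)$ for $j\neq i$.
\item For atomic $\varphi$: $\varphi[s]$ iff $\varphi$ holds under the assignment $v_i\mapsto\pi_i(s)$.
\item $(\neg\varphi)[s]$ iff not $\varphi[s]$.
\item For $\varphi=\bigvee_k\varphi_k$ and each $k$: $\varphi_k[s]$ implies $\varphi[s]$; and $\varphi[s]\wedge k_\varphi(s)=k$ implies $\varphi_k[s]$.
\item For $\varphi=\exists v_i\,\xi$: $\xi[u_i(s,b)]$ implies $\varphi[s]$; and $\varphi[s]$ implies $\xi[u_i(s,w_\varphi(s))]$.
\item $\psi[s]$.
\end{enumerate}
Each has at most five occurrences of functions. If they hold, the equivalence in 2 extends by induction to all subformulas, and so $\psi$ is true. Conversely, given an expansion of $I$ satisfying $\psi$, let $s\mapsto(\pi_i(s)\mid i<\omega)$ be a bijection from $I$ onto the set of eventually constant sequences in $I$. The other functions can then be chosen to satisfy the conditions.
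\end{proof}

\noindent{\bf Proof of Theorem~\ref{f1}}: Let $(\Pi_j\mid j<\omega)$ be given by Lemma~\ref{f2}.

\emph{Step 1. An auxiliary theory.} A model of $T^\circ$ consists of a model $I$ of $S$, two flags $X$ and $Z$, and a disjoint family of flags $X_u$ indexed by
$$U=I^2\times X\times I\times X.$$
We put $F=\bigsqcup_{u\in U}X_u$. The language has the relations of $S$, the predicates $P_n$ and the coordinates of the map $F\to U$. By back-and-forth, $T^\circ$ is complete, and a model is $\kappa$-saturated if and only if $I$ is $\kappa$-saturated and each of the flags $X,Z,X_u$ has at least $\kappa$ points of each depth $\leq\infty$.

The \emph{record} of $u=(a,b,x,c,y)$, and of any point of $X_u$, is $(a,b,d(x),c,d(y))$. If one of these two depths is infinite, it takes part in no match.

\emph{Step 2. The theory $T'$.} In a model of $T^\circ$ define
$$A=(I^2\times X)\sqcup\{*\},\qquad W=F\sqcup X\sqcup Z\sqcup(X\times U)\sqcup(X\times F^5).$$
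The map $W\to A$ sends $X_{(a,b,x,c,y)}$ to $(a,b,x)$, and it sends $W\smallsetminus F$ to $*$. We give each $w\in W$ a depth and a \emph{target}, which is one of the flags.
\begin{itemize}
\item A point of $F\sqcup X\sqcup Z$ keeps its depth. Its target is $Z$.
\item A point $(z,u)\in X\times U$ has depth $d(z)$. Its target is $X_u$.
\item A point $(z,f_1,\ldots,f_5)\in X\times F^5$ has target $X$. If $d(z)=j$ is finite and the records of the $f_i$ match $\Pi_j$, its depth is $\min_id(f_i)$. Otherwise its depth is $\min(d(z),\min_id(f_i))$.
\end{itemize}
For each $n$, the condition $d(w)\geq n$ is definable. In the last case it says that $d(f_i)\geq n$ for all $i$, and that either $d(z)\geq n$ or, for some $j<n$, $d(z)=j$ and the records match $\Pi_j$. Let $Y_w$ be a copy of the target of $w$, and put a point $x$ of this copy in $Q_n$ iff $d(x)=n<d(w)$.

Then $(I,A,W,Y)$ is a model of $T$. Expand it by predicates for the summands of $A$ and $W$, by the coordinate maps, and by the map which identifies each $Y_w$ with the target of $w$. These are finitely many non-empty relations, and we can replace them by their Cartesian product $\DD$. Let $T'$ be the theory of this expansion. It is bi-interpretable with $T^\circ$, so we identify the models of the two theories. This identification respects $\kappa$-saturation.

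\emph{Step 3. Saturation of the reduct.} Call a flag \emph{full} if it has at least $\kappa$ points of infinite depth. The reduct is $\kappa$-saturated if and only if the following hold:
\begin{itemize}
\item[(R1)] $I$ is $\kappa$-saturated.
\item[(R2)] Every $W_a$ is full.
\item[(R3)] Each of $X,Z,X_u$ has at least $\kappa$ points of each finite depth.
\item[(R4)] The target of every $w\in W$ of infinite depth is full.
\end{itemize}
Indeed, once $|I|\geq\kappa$, the sort $A$ and the finite levels of each $W_a$ have at least $\kappa$ elements. The conditions on the sets $Y_w$ amount to (R3) and (R4), because each of $X,Z,X_u$ is the target of points of arbitrarily large depth.

\emph{Step 4. If the reduct is $\kappa$-saturated and $X$ has a point $z$ of infinite depth, then the model is $\kappa$-saturated.} Apply (R4) to $z$ and to the points $(z,u)$. This shows that $Z$ and all $X_u$ are full. Take $f\in F$ of infinite depth and apply (R4) to $(z,f,f,f,f,f)$. This shows that $X$ is full. Now use (R1), (R3) and Step 1.

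\emph{Step 5. If $\kappa\notin\Sp(T'/T)$, then some $\kappa$-saturated $I$ has a solution.} Take a model which has $\kappa$-saturated reduct and is not $\kappa$-saturated. By Step 4, all points of $X$ have finite depth. By (R4), the same is true in $X\times F^5$. Fix $x_k\in X$ of depth $k$. Given $a,b\in I$ and $k<\omega$, condition (R2) provides $c\in I$ and $y\in X$ such that $X_{(a,b,x_k,c,y)}$ has a point of infinite depth. Put $h_k(a,b)=(c,d(y))$.

Suppose five of the resulting records match some $\Pi_j$. Choose points $f_1,\ldots,f_5$ of infinite depth in the corresponding flags. Then $(x_j,f_1,\ldots,f_5)$ has infinite depth, a contradiction. So the $h_k$ form a solution.

\emph{Step 6. If some $\kappa$-saturated $I$ has a solution $(h_k)$, then $\kappa\notin\Sp(T'/T)$.} Build a model of $T^\circ$ over $I$ in which all flags have $\kappa$ points of each finite depth. Give $X$ no point of infinite depth, and make $Z$ full. If the record of $u$ has the form $(a,b,k,h_k(a,b))$, make $X_u$ full. Otherwise give $X_u$ no point of infinite depth.

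Conditions (R1)--(R3) are clear. Since $(h_k)$ is a solution, $X\times F^5$ has no point of infinite depth. Hence all points of $W$ of infinite depth lie in $F\sqcup Z$, and (R4) holds as well. So the reduct is $\kappa$-saturated. But the model omits the type of a point of infinite depth in $X$. \hfill$\Box$
\medskip

\begin{cor}\label{f3}
\begin{enumerate}
\item Let $S$ be the theory of an infinite set and $T=S\sqcup T_0$. For every $\psi\in L_{\omega_1\omega}$ there is an expansion $T'$ by one relation with $\Sp(T'/T)=\No(\psi)$.
\item Let $S$ be the theory of equivalence relations $E_n$, $n<\omega$, such that $E_0$ has one class and each $E_n$-class is a union of infinitely many $E_{n+1}$-classes. Let $T=S\sqcup T_0$. For every $\psi\in L_{\omega_1\omega_1}$ there is an expansion $T'$ by one relation such that $\Sp(T'/T)$ and $\No(\psi)$ contain the same countably closed cardinals.
\end{enumerate}
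\end{cor}
\begin{proof}
Item \emph{1} is immediate from Theorem~\ref{f1}.

\emph{2}. We may assume that the language of $\psi$ is relational and does not contain the $E_n$. Add a unary predicate $P$ and unary functions $\ell_n,g_n$ with values in $P$. Let $\psi_0\in L_{\omega_1\omega}$ say that $\ell_n$ is constant on $E_{n+1}$-classes and maps each $E_n$-class onto $P$, and that $x\mapsto(g_n(x)\mid n<\omega)$ is injective. If $\psi_0$ holds in an expansion of an $\aleph_1$-saturated model of $S$, then every sequence in $P$ has the form $(\ell_n(x)\mid n<\omega)$.

In $\psi$, replace each block of quantifiers on variables $v_n$ by one quantifier on a new variable $x$, and substitute $\ell_n(x)$ for $v_n$. We get a sentence $\psi_1\in L_{\omega_1\omega}$ which, in such an expansion, says that $P\models\psi$. Apply Theorem~\ref{f1} to $\psi_0\wedge\psi_1$.

Let $\kappa$ be countably closed. If a $\kappa$-saturated model of $S$ expands to a model of $\psi_0\wedge\psi_1$, then $P\models\psi$ and $|P|^{\aleph_0}\geq\kappa$, whence $|P|\geq\kappa$. Conversely, if $\psi$ has a model of cardinality $\mu\geq\kappa$, then the saturated model of $S$ of cardinality $\mu^{\aleph_0}$ expands to a model of $\psi_0\wedge\psi_1$.
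\end{proof}

The first theory $T$ has finite Morley rank and the second is stable. This completes the proof of items \emph{2} and \emph{3} of Theorem~\ref{B}.

We can also finish the proof of Corollary~\ref{C}. The upward transfer in item \emph{2} follows from Proposition~\ref{s7}. For the example, apply Corollary~\ref{f3} to the sentence of $L_{\omega_1\omega_1}$ describing a $2$-colouring of the finite subsets of the universe with no infinite homogeneous set. For item \emph{3}, apply Theorem~\ref{f1} to the theory of an infinite set and a valid sentence, and let $(\MM,\DD)$ be a monster model of $T'$. Then $e(\DD)\neq o(\DD)$. Let $z\in X$ have infinite depth. By Step 4, every $(\MM,\DD',z)\equiv(\MM,\DD,z)$ is saturated, and hence isomorphic to $(\MM,\DD,z)$.

\section{Unstable case}

Over a stable theory the spectrum is closed upward among countably closed cardinals. We show that this is not so over simple theories, which proves item \emph{4} of Theorem~\ref{B}.

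Let $G=(X,Z,R)$ be a model of the theory of the random bipartite graph. Let $W$ be the set of pairs $w=(x,x')$ of distinct points of $X$. Put
$$Z_w=\{z\in Z\mid R(x,z)\leftrightarrow R(x',z)\},$$
and let $G_w$ be the graph induced on $X\smallsetminus\{x'\}$ and $Z_w$. It is again a random bipartite graph. Let $T$ be the theory of the disjoint union of the graphs $G_w$, together with its projection to the pure set $W$.

To obtain $T'$, add the relation of being copies of the same vertex of $G$, and the relations which link $w=(x,x')$ to the copies of $x$ and to the copies of $x'$. As before, these can be merged into one relation. The theory $T'$ is bi-interpretable with $\Th(G)$, so both $T$ and $T'$ are $\aleph_0$-categorical and supersimple. The model of $T'$ given by $G$ is $\kappa$-saturated if and only if $G$ is. Its reduct is $\kappa$-saturated if and only if all $G_w$ are, since this already implies $|W|\geq\kappa$.

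\begin{prop}
$\Sp(T'/T)$ contains all uncountable strong limit cardinals and no successor cardinal.
\end{prop}
\begin{proof}
Let $\kappa$ be an uncountable strong limit, and assume all $G_w$ are $\kappa$-saturated. Let $C\subseteq Z$ with $|C|<\kappa$. Since $|X|\geq\kappa>2^{|C|}$, two points of $X$ have the same neighbours in $C$. So $C\subseteq Z_w$ for some $w$, and every subset of $C$ is the trace on $C$ of at least $\kappa$ points of $X$. The corresponding statement for $B\subseteq X$ with $|B|<\kappa$ follows by using any $w=(x,x')$ with $x'\notin B$. Hence $G$ is $\kappa$-saturated.

Now let $\kappa=\theta^+$ and $\mu=2^\theta$. We build $G$ in $\mu$ steps, adding one vertex at each step. We start with $X=\emptyset$ and with $Z=A$, a set of cardinality $\theta$. We keep the following condition:
\begin{itemize}
\item[$(\dagger)$] The traces on $A$ of any two distinct points of $X$ differ in $\theta$ places, and each of them differs from $A$ in $\theta$ places.
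\end{itemize}
There are two kinds of requirements.
\begin{enumerate}
\item Given $B_0\subseteq B\subseteq X$ with $|B|\leq\theta$, add a point to $Z$ whose trace on $B$ is $B_0$.
\item Given $C_0\subseteq C\subseteq Z$ with $|C|\leq\theta$ and $|A\smallsetminus C|=\theta$, add a point to $X$ whose trace on $C$ is $C_0$.
\end{enumerate}
The first kind does not affect $(\dagger)$. For the second, there are $\mu$ subsets of $A\smallsetminus C$ which pairwise differ in $\theta$ places, while $X$ has so far fewer than $\mu$ points. So we can choose the trace on $A\smallsetminus C$ to preserve $(\dagger)$. Since $\mu^\theta=\mu$ and $\mathrm{cf}(\mu)>\theta$, we can meet every requirement $\mu$ times.

The resulting $G$ is a random bipartite graph. By $(\dagger)$, we have $|A\smallsetminus Z_w|=\theta$ for every $w=(x,x')$. So the second kind of requirement covers all subsets of $Z_w$ of cardinality $\leq\theta$. The first kind produces points of $Z_w$ with any prescribed trace on at most $\theta$ points of $X\smallsetminus\{x'\}$, if we treat $x$ and $x'$ alike. Hence every $G_w$ is $\theta^+$-saturated. But no point of $X$ is adjacent to all of $A$, so $G$ is not $\theta^+$-saturated.
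\end{proof}

By Remark~\ref{r1}, for this theory $e(\DD)=o(\DD)$ holds in every monster model and fails in every saturated model of cardinality $\theta^+=2^\theta$.

\end{document}
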